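# Permute and conjugate with one extra letter: a short proof of the Antolín–Sale bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín and Sale bound the permutation conjugacy length function of a relatively hyperbolic group by twice that of its peripheral subgroups, plus a constant. Their argument applies the peripheral function, which is defined on geodesic words, to words that need not be geodesic. We correct the statement by allowing one extra letter, and give a short proof of it from two standard facts about relative Cayley graphs. We also show that, without the correction, the inequality can fail for a generating set with all the properties that the original proof assumes.

## 1. Introduction

Let $X$ be a finite generating set of a group $G$, and write $\ell(u)$ for the length of a word $u$. If $u,v$ represent conjugate elements, $\operatorname{PCL}_{G,X}(u,v)$ is the least length of a word $w$ such that $wu'=v'w$ in $G$ for some cyclic permutations $u',v'$ of $u,v$. The *permutation conjugacy length function* $\operatorname{PCL}_{G,X}(n)$ is its maximum over geodesic words with $\ell(u)+\ell(v)\le n$. Omitting the cyclic permutations gives the conjugacy length function $\operatorname{CLF}_{G,X}$.

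### Previous results

Constant bounds for cyclically geodesic words are due to Bridson and Haefliger [BH, III.Γ.2.11] in hyperbolic groups, and were extended to the relative setting by Bumagin [Bu] and by Antolín and Ciobanu [AC]. See [BRS] for a recent survey.

Antolín and Sale treated all geodesic words. Their main theorem [AS, Theorem 1] states that a finitely generated group $G$, hyperbolic relative to $\{H_\omega\}_{\omega\in\Omega}$, has a finite generating set $X$ such that $X_\omega:=X\cap H_\omega$ generates $H_\omega$ and, for some constant $K$,

$$\operatorname{PCL}_{G,X}(n)\le 2\max_\omega \operatorname{PCL}_{H_\omega,X_\omega}(n)+K. \tag{1}$$

I know of no proof other than theirs. All references to [AS] are to the arXiv version.

That proof has a gap. Lemma 5.6 of [AS] replaces a geodesic word by a word $U$ over $X_\omega$, which is a geodesic followed by a tail of bounded length. The final step applies $\operatorname{PCL}_{H_\omega,X_\omega}(n)$ to $U$, although $U$ need not be geodesic. So the argument supports (1) only if bounded tails are allowed on the right-hand side.

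### What is new

A tail of one letter is enough. Call a word *nearly geodesic* if it is a geodesic word followed by at most one letter. Define $\operatorname{PCL}^+_{G,X}(n)$ like $\operatorname{PCL}_{G,X}(n)$, but using nearly geodesic words.

**Theorem 1.** *Let $G$ be finitely generated and hyperbolic relative to $\{H_\omega\}_{\omega\in\Omega}$. There is a finite symmetric generating set $X$ such that each $X_\omega$ generates $H_\omega$ and, for some $K$ and all $n$,*

$$\operatorname{PCL}_{G,X}(n)\le\operatorname{PCL}^+_{G,X}(n)\le 2\max_\omega \operatorname{PCL}^+_{H_\omega,X_\omega}(n)+K.$$

*The same holds after adding to $X$ any finite symmetric set of nontrivial elements of the $H_\omega$.*

This keeps the hypotheses, the factor $2$ and the argument $n$ of (1), and it implies the bounded-tail version. It also gives the following, which includes the bounds for limit groups and for $\operatorname{CLF}$ that [AS] deduce from (1).

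**Corollary 2.** *For a suitable $X$:*

*(a) Inequality (1) holds as printed if each $H_\omega$ is finite-by-abelian or has the falsification by fellow traveller property for some finite symmetric generating set (as hyperbolic, abelian and Coxeter groups do). If all $H_\omega$ are finite-by-abelian, then $\operatorname{PCL}_{G,X}$ is bounded.*

*(b) In all cases (1) holds with $K+n$ in place of $K$, and $\operatorname{CLF}_{G,X}(n)\le 2\max_\omega\operatorname{CLF}_{H_\omega,X_\omega}(n)+n/2+K$.*

The proof in [AS] claims (1) for any $X$ with the four properties listed in their Lemma 4.5. That claim is false.

**Theorem 3.** *There are a finitely generated group $H$ and a finite symmetric generating set $X$ of $G=H*\mathbb Z$, having those four properties relative to $H$, such that for infinitely many $n$*

$$\operatorname{PCL}_{G,X}(n)\ge n/403\qquad\text{and}\qquad \operatorname{PCL}_{H,X\cap H}(n)\le 50\sqrt n .$$

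**What is not proved.** I neither prove nor refute that some specially designed $X$ always satisfies (1) as printed. By Theorem 3, the argument of [AS] does not settle this either.

### Why the proof is simpler

The proof in [AS] starts from the Generating Set Lemma of [AC] and a conjugator of minimal relative length. It bounds that length, then the interior letters, then the first and last letters, through a case analysis of connected components in a quasi-geodesic hexagon.

Here the letters of a conjugator are never examined. One closest-pair argument (Proposition 6) replaces the case analysis, and two short lemmas construct the generating set. Sections 2 and 3 contain the whole proof of Theorem 1, and use no result proved in [AS] or [AC].

Several ideas are borrowed. Shortcutting a minimal conjugator comes from [BH] and [AS]. Adding all short peripheral elements to the generating set comes from [NS] and [AC]. Projections to cosets are used as in [Si]. Lemma 4 is a uniform version of [Hr, Lemma 8.8], proved by the usual Morse lemma argument in the form used by Bowditch [Bo].

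## 2. The generating set

Let $\mathcal H$ be the set of nontrivial elements of the $H_\omega$. Given a finite generating set $Y$, a *relative geodesic* is a geodesic in the Cayley graph of $Y\cup\mathcal H$. We write $[x,y]$ for any relative geodesic from $x$ to $y$. A *peripheral coset* is a left coset $P$ of some $H_\omega$, and an edge *lies in* $P$ if both its endpoints do. Distances to a path are measured to its vertices.

We use two results of Osin. There are a finite symmetric generating set $Y\not\ni1$ and integers $\nu,D\ge1$ such that:

- **(T)** [O1, Theorem 3.26] In a triangle of relative geodesics, each vertex of one side is within $d_Y$-distance $\nu$ of a vertex of another side.
- **(I)** [O2, Proposition 3.2] If two points of a peripheral coset $P$ are joined by a concatenation of at most three relative geodesics with no edge in $P$, then their $d_Y$-distance is at most $D$. (In Osin's terms, the edge joining them is an isolated component of a geodesic quadrilateral.)

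Repeated bisection in (T) gives, for $k\ge1$:

- **(T$_k$)** If a path from $x$ to $y$ is a concatenation of at most $2^k$ relative geodesics, then each vertex of $[x,y]$ is within $d_Y$-distance $k\nu$ of that path.

For a peripheral coset $P$, let $\pi=\pi_P\colon G\to P$ be a nearest-point projection in the relative Cayley graph. The stabiliser of $P$ acts freely on $G$, so we can choose $\pi$ to commute with it. Applying (I) to the path $[\pi x,x][x,y][y,\pi y]$ gives:

- **(P)** If $[x,y]$ has no edge in $P$, then $d_Y(\pi x,\pi y)\le D$.

Since $\pi$ fixes $P$ pointwise, it follows that $\pi$ is $D$-Lipschitz for $d_Y$.

**Lemma 4.** *There is an integer $A\geq 1$, depending only on $\nu$, with the following property. If $X$ is symmetric, $Y\subseteq X\subseteq Y\cup\mathcal H$, and $\alpha$ is an $X$-geodesic from $x$ to $y$, then $d_Y(z,\alpha)\le A$ for every vertex $z$ of $[x,y]$.*

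*Proof.* Among all such pairs $(\alpha,z)$ with $\alpha$ of at most a given length, choose one maximising $m=d_Y(z,\alpha)$. The maximum exists by (T$_k$), since each edge of $\alpha$ is a relative geodesic. We may assume $m>2\nu$.

Take $z'\in\alpha$ with $d_Y(z,z')=m$. Cut $\alpha$ at the vertices $3m$ steps before and after $z'$, where these exist. This gives a middle piece of length at most $6m$ and at most two outer pieces.

As $d_Y\ge d_X$, an outer piece is at $d_Y$-distance at least $2m$ from $z$. By maximality of $m$, a relative geodesic joining its ends is at $d_Y$-distance at least $m>2\nu$ from $z$. So by (T$_2$), $z$ is within $2\nu$ of a relative geodesic joining the ends of the middle piece. By (T$_k$),

$$m\le 2\nu+\nu\lceil\log_2 6m\rceil ,$$

which bounds $m$ in terms of $\nu$. ∎

Put $C=(8A+3)D$. Fix any finite symmetric set $X$ with

$$Y\cup\{h\in\mathcal H:|h|_Y\le 3C\}\ \subseteq\ X\ \subseteq\ Y\cup\mathcal H .$$

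From now on $d=d_X$, and "geodesic" means $X$-geodesic.

**Lemma 5.** *Let $P$ be a left coset of $H_\omega$.*

*(a) If $x$ and $y$ are joined by a concatenation of at most three geodesics with no edge in $P$, then $(\pi x)^{-1}(\pi y)\in X_\omega\cup\{1\}$.*

*(b) A geodesic with endpoints in $P$ lies in $P$. In particular, $X_\omega$ generates $H_\omega$.*

*Proof.* (a) It suffices to show that $d_Y(\pi x,\pi y)\le C$ when the path is a single geodesic $\alpha$. By (P), we may assume that $[x,y]$ meets $P$, first at $a$ and last at $b$. Then $d_Y(\pi x,a)\le D$ and $d_Y(b,\pi y)\le D$.

By Lemma 4 there are $a',b'\in\alpha$ within $d_Y$-distance $A$ of $a,b$ respectively. Let $k=d(a',b')$. Go from $a$ to $a'$ by at most $A$ edges labelled in $Y$, follow $\alpha$ to $b'$, and go to $b$ by at most $A$ edges labelled in $Y$. Projecting this path gives a chain in $P$ from $a$ to $b$ with at most $k+2A$ steps, each of $d_Y$-length at most $D$.

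Two consecutive steps cost at most one letter of $X$. Hence

$$k\le 2A+d(a,b)\le 2A+\tfrac12(k+2A+1),$$

so $k\le6A+1$. Thus $d_Y(a,b)\le(8A+1)D$, and $d_Y(\pi x,\pi y)\le C$.

(b) Otherwise some subpath of length at least $2$ meets $P$ only in its endpoints. By (a) these are at distance at most $1$, a contradiction. ∎

## 3. Proof of Theorem 1

Let $1\ne g\in G$. A *$g$-line* is a bi-infinite path $L$ reading $\cdots uuu\cdots$, where $u$ is nearly geodesic and one copy of $u$ runs from some vertex $x$ to $gx$. It need not be embedded. Three facts are immediate:

- $gL=L$.
- The elements $p^{-1}gp$, for $p\in L$, are exactly those represented by cyclic permutations of $u$.
- For $p\in L$, the period of $L$ from $p$ to $gp$ is a concatenation of at most three geodesics.

**Proposition 6.** *There is $K_0\ge1$, independent of $g$, with the following property. If $L,L'$ are $g$-lines and $d(L,L')>K_0$, then either $d(p,gp)\le K_0$ for some $p\in L$, or $L$ meets a $g$-invariant peripheral coset.*

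*Proof.* Put $B=3\nu+A$ and assume $d(L,L')>2B$. Write $x\approx y$ when $d(x,y)$ is bounded by a constant independent of $g,L,L'$. Since $d$ and $d_Y$ are bi-Lipschitz equivalent, $x\approx y$ implies $\pi x\approx\pi y$.

Choose a closest pair $p\in L$, $q\in L'$, and a geodesic $\gamma$ from $p$ to $q$. We claim:

$$\text{for }k=1,2,\text{ every vertex }z\text{ of }[p,g^kp]\text{ is within }3B\text{ of }p\text{ or of }g^kp. \tag{2}$$

One path from $p$ to $g^kp$ follows $L$. Another follows $\gamma$, then $L'$, then $g^k\gamma$ backwards. Each consists of at most eight geodesics, so by (T$_3$) and Lemma 4, $z$ is within $B$ of both. Being within $B$ of $L$, it is not within $B$ of $L'$. So it is within $B$ of some $w\in\gamma\cup g^k\gamma$, and $d(w,L)\le2B$. Both $\gamma$ and $g^k\gamma$ are shortest paths from $L$ to $L'$, so $w$ is within $2B$ of $p$ or of $g^kp$. This proves (2).

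By (2), some edge $(a,b)$ of $[p,gp]$ has $a\approx p$ and $b\approx gp$. If its label is in $Y$, then $p\approx gp$ and we are done. Otherwise it lies in a peripheral coset $P$. For $\pi=\pi_P$ we then have

$$\pi(p)\approx p,\qquad \pi(gp)\approx gp .$$

*Suppose $gP=P$.* If $L$ meets $P$, we are done. If not, Lemma 5(a) gives $\pi(p)\approx\pi(gp)$, so $p\approx gp$.

*Suppose $gP\ne P$.* These cosets are disjoint, so (P) applies to the edge $(ga,gb)$:

$$\pi(g^2p)\approx\pi(gb)\approx\pi(ga)\approx\pi(gp)\approx gp .$$

If $[p,g^2p]$ misses $P$, then (P) gives $p\approx\pi(p)\approx\pi(g^2p)\approx gp$. Otherwise its last vertex $z$ in $P$ satisfies $z\approx\pi(g^2p)\approx gp$, again by (P). Then (2) gives $gp\approx p$ or $gp\approx g^2p$, and these two statements are equivalent. ∎

**Lemma 7.** *Suppose a $g$-line $L$ reading $u$ meets a $g$-invariant left coset $P$ of $H_\omega$. Then some $g$-line with all its vertices in $L\cap P$ reads a nearly geodesic word $U$ over $X_\omega$ with $\ell(U)\le\ell(u)$.*

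*Proof.* Let $\alpha\subset L$ be a copy of $u$ without its last edge. It is a geodesic, and its $\langle g\rangle$-translates contain every vertex of $L$. So it meets $P$, and by Lemma 5(b) it does so in a single segment. Let this segment run from $a$ to $b$ and have label $h$.

The part of $L$ from $b$ to $ga$ consists of at most three geodesics and has no interior vertex in $P$. Either it is a single edge or Lemma 5(a) applies. In both cases $c=b^{-1}ga$ lies in $X_\omega\cup\{1\}$. Take $U=hc$, read from $a$, omitting $c$ if it is trivial. ∎

*Proof of Theorem 1.* Put $F(n)=\max_\omega\operatorname{PCL}^+_{H_\omega,X_\omega}(n)$. Let $u,v$ be nearly geodesic words representing conjugates of $g$, with $\ell(u)+\ell(v)\le n$. We may assume $g\ne1$.

Choose $g$-lines $L,L'$ reading $u,v$. Since $q^{-1}p$ conjugates $p^{-1}gp$ to $q^{-1}gq$, we have $\operatorname{PCL}_{G,X}(u,v)\le d(L,L')$. So we may assume $d(L,L')>K_0$.

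*Case 1: $L$ and $L'$ meet a common $g$-invariant coset of some $H_\omega$.* Lemma 7 gives words $U,V$ that are conjugate in $H_\omega$. Their cyclic permutations are equal in $G$ to cyclic permutations of $u,v$ respectively. Hence

$$\operatorname{PCL}_{G,X}(u,v)\le\operatorname{PCL}_{H_\omega,X_\omega}(U,V)\le F(n).$$

*Case 2: they do not.* We claim that an element of length at most $F(n)$ conjugates some cyclic permutation of $u$ to an element of length at most $K_0$.

By Proposition 6 we may assume that $L$ meets a $g$-invariant coset $P$ of some $H_\omega$. Let $U$ be given by Lemma 7. Pick $q\in L'$ and put $o=\pi_P(q)$, so that $go=\pi_P(gq)$. As $L'$ misses $P$, Lemma 5(a) shows that $t=o^{-1}go$ is a letter of $X_\omega$. This letter is conjugate to $U$ in $H_\omega$, and $\ell(U)+1\le n$. So $\operatorname{PCL}_{H_\omega,X_\omega}(U,t)\le F(n)$, which proves the claim.

The same claim holds for $v$. Therefore

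$$\operatorname{PCL}_{G,X}(u,v)\le 2F(n)+\operatorname{CLF}_{G,X}(2K_0).$$

The last term is a maximum over finitely many pairs, so it is a constant. Take $K=\max\{K_0,\operatorname{CLF}_{G,X}(2K_0)\}$. ∎

## 4. Proof of Corollary 2

For any group with a finite symmetric generating set,

$$\operatorname{PCL}^+(n)\le\operatorname{CLF}(n)\le\operatorname{PCL}(n)+n/2,$$

because a cyclic permutation of $u$ is a conjugate of $u$ by a word of length at most $\ell(u)/2$. With Theorem 1 this gives (b).

For (a), recall that there are finitely many nontrivial $H_\omega$ and that their pairwise intersections are finite [O1, Corollary 2.48 and Proposition 2.36]. So in Theorem 1 we may take each $X_\omega$ to be the set of nontrivial elements in a large ball of any chosen symmetric word metric on $H_\omega$. It suffices to show that $\operatorname{PCL}^+-\operatorname{PCL}$ is bounded for each $(H_\omega,X_\omega)$.

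If $H_\omega$ is finite-by-abelian, then, being finitely generated, it has centre of finite index. So its $\operatorname{CLF}$, and hence its $\operatorname{PCL}^+$, is bounded.

The falsification by fellow traveller property says that there is $\kappa$ such that every non-geodesic path $\kappa$-fellow travels a shorter path with the same endpoints. It passes from a generating set to its balls [AC, Proposition 3.2], so we may assume it for $X_\omega$.

A nearly geodesic word $U$ exceeds geodesic length by at most $2$. So it $2\kappa$-fellow travels a geodesic word $U_0$ for the same element. Each cyclic permutation of $U_0$ is then conjugate to one of $U$ by an element of length at most $2\kappa$. Hence $\operatorname{PCL}^+\le\operatorname{PCL}+4\kappa$. ∎

## 5. Proof of Theorem 3

This section only justifies the correction. It is not used in the proof of Theorem 1.

### The groups

For each *scale* $M\in\{10^{2^j}:j\ge2\}$ put $N=M^2/1000$, so that $N\ge10M$. We define six positive words of that scale, with lengths

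$$\ell(\sigma)=\ell(\tau)=N,\qquad \ell(h_1)=\ell(h_3)=\ell(z)=100N,\qquad \ell(h_2)=102N .$$

Each of the six words $W$ has its own four letters $f_W,a_W,b_W,l_W$, the same at all scales. Set $W=f_WW'l_W$, where $W'$ is the prefix of the required length of

$$a_W^{M}b_W\,a_W^{M+1}b_W\cdots a_W^{2M-1}b_W .$$

Let $Z$ consist of these 24 letters, one more letter $c$, and their inverses. Let $H$ be generated by $Z$, with two relators at each scale:

$$R=\sigma z\tau h_2^{-1},\qquad S=h_1\sigma\tau h_3c .$$

Their lengths are $204N$ and $202N+1$.

A cyclic subword of $R$ or $S$ of length $10M$ contains some $(b_Wa_W^mb_W)^{\pm1}$. This determines the scale, the word $W$ and a position in $W$. So a piece of $R$ or $S$ of length at least $10M$ comes from matching positions in the two occurrences of $\sigma$, or in the two occurrences of $\tau$. It cannot extend beyond that word, since the neighbouring letters differ. Thus all pieces of $R$ and $S$ have length at most $N$, and the presentation is $C'(1/200)$.

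Let $G=H*\langle s\rangle$ and $X=Z\cup\{s,sc\}^{\pm1}$, so $X\cap H=Z$. The cosets of $H$ are the vertices of the Bass–Serre tree. Adjacent cosets are joined by just two edges, $(x,xs)$ and $(x,xsc)$. A path that leaves a coset therefore first returns, if at all, within distance $1$ of where it left. So geodesics never return to a coset, and they project to geodesics of the tree.

This gives the four properties of [AS, Lemma 4.5]:

1. $X\cap H$ generates $H$.
2. $H$ is isometrically embedded.
3. Geodesic words for elements of $H$ are words over $X\cap H$.
4. Collapsing each maximal subword over $X\cap H$ to a letter turns a geodesic word into a uniform relative quasi-geodesic, in which no subword of length greater than $1$ represents an element of $H$.

Fix a scale and put $n=402N+2$.

### The lower bound

Let $u=(sc)h_1h_2h_3s^{-1}$, so that $\ell(u)+\ell(z)=n$. The relators give $h_2h_3ch_1=\sigma z\sigma^{-1}$, so $u$ is conjugate to $z$.

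*Both words are geodesic.* Let $\theta(r)=r+1$ and $\iota(r)=-r$ on $\mathbb R$. Send $s\mapsto1$, $c\mapsto\iota$, $l_\sigma\mapsto\theta\iota$, $f_z\mapsto\iota\theta$, and each of the other 22 letters to $\theta$. This kills all the relators, so it defines an isometric action of $G$.

Each letter of $X$ moves $0$ by at most $1$, and $s$ and $sc$ fix $0$. Now $z$ moves $0$ by $100N$, and $u$ moves it by $302N$. A word for $u$ also needs two letters outside $Z$, because $u\notin H$ and its $s$-exponent sum is zero. So $z$ and $u$ are geodesic.

*Every conjugator is long.* Let $\langle x,y\rangle$ be the integral Heisenberg group, with $\zeta=yxy^{-1}x^{-1}$ central. Send

- the letters of $\sigma$ to $y^{102}$ and those of $\tau$ to $y^{-102}$;
- $f_z$ to $x$, $f_{h_2}$ to $x\zeta$, and the other letters of $h_2$ to $\zeta$;
- all remaining letters, and $s$, to $1$.

This also kills all the relators. Every cyclic permutation of $u$ maps to $x\zeta^{102N}$, and every cyclic permutation of $z$ maps to $x$. The image of a conjugator between them has $y$-exponent $\pm102N$, so the conjugator has at least $N$ letters. Hence $\operatorname{PCL}_{G,X}(n)\ge N\ge n/403$.

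### The upper bound

First, *no cyclic permutation of $h_1h_2h_3c$ is geodesic*. Such a word has length $302N+1$, and one of the following holds:

- it contains $h_3ch_1$, which equals the shorter word $(\sigma\tau)^{-1}$;
- it equals $(w\sigma)z(w\sigma)^{-1}$ in $H$, for a suffix $w$ of $h_1$;
- it equals $(\tau w)^{-1}z(\tau w)$ in $H$, for a prefix $w$ of $h_3$.

The last two expressions have length at most $302N$.

We now show that $\operatorname{PCL}_{H,Z}(n)\le30M$, which is at most $50\sqrt n$. Suppose not, and let $v_1,v_2$ be geodesic words violating this bound, of least total length.

No nonempty cyclic subword of $v_1$ or $v_2$ is trivial in $H$. Such a subword would be a suffix followed by a prefix, and deleting these would give a shorter violating pair.

By [LS, Lemma V.5.2] there is a reduced annular diagram with boundary labels $v_1$ and $v_2^{-1}$. Every path between its two boundary cycles has length greater than $30M$, since its label conjugates cyclic permutations of $v_1$ and $v_2$. So the two cycles are disjoint. By the previous paragraph they are simple, and the diagram is a topological annulus.

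Suppress the vertices of degree $2$, and call the resulting edges *arcs*. Interior arcs are labelled by pieces. No face lies on both sides of an arc, because no relator contains both a letter and its inverse.

For a face, let $e$ and $i$ be its numbers of exterior and interior arcs. Exterior arcs are never consecutive, so $i-e\ge0$ counts the corners of the face between two interior arcs. Euler's formula, with all degrees at least $3$, gives the standard inequality

$$\sum_{\text{faces}}(6-2e-i)\ge0. \tag{3}$$

There are three kinds of face.

- A face with $e\ge2$ contributes at most $-(i-e)$ to (3).
- A face with $e=1$, whose exterior arc has the base point of $v_1$ or $v_2$ in its interior, contributes $3-(i-e)$. There are at most two such faces.
- Any other face has at least half its perimeter interior, since $v_1,v_2$ are geodesic. Then $i>100$, which contradicts (3). So this kind does not occur.

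It follows that $\sum(i-e)\le6$. Also each term of (3) is at least $-6$, so every face has $i\le10$. Thus every face has at least $95\%$ of its perimeter on the boundary, and no face has scale larger than $M$.

Each interior vertex accounts for at least three corners between interior arcs, so there are at most two interior vertices. The boundary cycles are therefore joined by a path of at most three interior arcs. One of these is longer than $10M$. Pieces at smaller scales have length at most $M/1000$, so this arc separates an $R$-face from an $S$-face, both of scale $M$.

These two faces can share only edges labelled by letters of $\sigma$ or $\tau$, so they share $t\le2N$ edges. Let $T$ be the total perimeter of all other faces. Counting boundary edges gives

$$402N+2\ \ge\ \ell(v_1)+\ell(v_2)\ \ge\ (406N+1-2t)+0.9\,T .$$

Hence $t=2N$ and there are no other faces.

The dual graph now consists of parallel edges between two vertices. Each of its complementary regions is a bigon, and must contain a boundary cycle because no vertex has degree $2$. So the two faces share at most two arcs. These are pieces of total length $2N$, so they are $\sigma$ and $\tau$.

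The boundary labels are therefore $z$ and $h_1h_2h_3c$, up to cyclic permutation and inversion. The second is never geodesic, a contradiction. ∎
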